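# Polynomial mixing at the layering transitions of the SOS model, and the exact order of the metastable exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Glauber dynamics for the low-temperature (2+1)-dimensional Solid-On-Solid model in a box of side $n$, with a floor, zero boundary conditions and a downward field $\lambda$. Gheissari and Lubetzky bounded the relaxation time by $\exp(C(\log n)^3/d)$, where $d$ is the distance from $\lambda$ to the nearest layering transition. We prove the bound $n^C\exp(C/d^+)$, where $d^+$ is the distance to the nearest transition above $\lambda$, and transitions less than $1/n$ above $\lambda$ may be ignored. This determines the logarithm of the mixing time up to a constant factor whenever $d^+\ge C/n$. At each critical field, where even a subexponential bound was open, the relaxation time is polynomial.

## 1. Introduction

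Let $\Lambda=[-n/2,n/2]^2\cap\mathbb Z^2$ and $\lambda\in[0,1]$. The SOS measure on $\{0,\dots,n\}^\Lambda$ is
$$\mu(\varphi)\propto e^{-H(\varphi)},\qquad H(\varphi)=\beta\sum_{xy}|\varphi_x-\varphi_y|+\lambda\sum_x\varphi_x .$$
The first sum is over nearest-neighbour edges, and $\varphi=0$ off $\Lambda$.

The Glauber dynamics makes each allowed move $\varphi\to\varphi'=\varphi\pm\mathbf 1_x$ at rate $\min\{1,e^{H(\varphi)-H(\varphi')}\}$. Write $\gamma$ for its spectral gap, $t_{\rm rel}=1/\gamma$, and $t_{\rm mix}$ for its total variation mixing time. Other reversible $\pm1$ rates that are bounded above and below change $t_{\rm rel}$ only by a constant factor.

For large $\beta$ there are critical fields $\lambda_0>\lambda_1>\cdots\downarrow0$, and heights $j$ and $j+1$ coexist at $\lambda_j$ [DM, GL]. With $\min\emptyset=\infty$, put
$$d=\min_j|\lambda_j-\lambda|,\qquad \Delta(s)=\min\{\lambda_j-\lambda:\ \lambda_j-\lambda\ge s\},\qquad d^+=\Delta(0).$$
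When $\lambda=0$ we set $d=d^+=0$.

### Previous results

Cesi and Martinelli [CM] treated the first finitely many transitions. They proved $t_{\rm rel}=O(1)$ between them, and $t_{\rm rel}=e^{\Theta(n)}$ at them under free boundary conditions. Caputo, Lubetzky, Martinelli, Sly and Toninelli [CLMST] proved $t_{\rm rel}=e^{\Theta(n)}$ at $\lambda=0$.

The best general result known to us is that of Gheissari and Lubetzky [GL, Theorem 1.1]. It gives $t_{\rm rel}\asymp1$ if $d>\varepsilon$, and
$$n^{-2}\exp\Big(\frac1{Cd^+}\Big)\le t_{\rm rel}\le\exp\Big(\frac{C(\log n)^3}{d}\Big)\qquad\text{if }\ \frac{c\beta\log n}{n}\le d^+\le\varepsilon. \tag{1.1}$$
In this condition, $\log n$ may be replaced by the index of the transition.

The upper bound degenerates as $\lambda$ approaches $\lambda_j$. In [GL, §1.2] it is conjectured that the exponential regime ends at $\lambda_j-c_\star/n$ and is followed by polynomial relaxation. Subexponential mixing at $\lambda_j$ is posed there as a first step.

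For the zero-field Ising model with plus boundary conditions, Ganguly and Gheissari [GG] recently proved polynomial mixing, improving on [LMST]. Their theorem does not cover the SOS model or a field that opposes the boundary condition.

### New results

**Theorem 1.** There are absolute constants $\beta_0,C$ such that for $\beta\ge\beta_0$, $n\ge n_0(\beta)$ and every $\lambda\in[0,1]$,
$$n^{-2}\exp\Big(\frac{\beta^2}{5\,\Delta(100\beta/n)}\Big)\ \le\ t_{\rm rel}\ \le\ n^{C\beta}\exp\Big(\frac{C\beta^2}{\Delta(1/n)}\Big).$$
The upper bound also holds for $t_{\rm mix}$.

Note that $\Delta(1/n)\ge d^+\ge d$. Theorem 1 thus removes the factor $(\log n)^3$ from (1.1), replaces $d$ by $d^+$, and extends the lower bound to $d^+\ge100\beta/n$, uniformly in the number of layers.

**Corollary 2.** If $d^+\ge100\beta/n$, then
$$\log t_{\rm mix}\asymp\log n+1/d^+,$$
with constants depending only on $\beta$. If $d^+\asymp n^{-\alpha}$ with $0<\alpha<1$, then $t_{\rm rel}=\exp(\Theta(n^\alpha))$.

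**Theorem 3 (the critical window).** Fix $\beta\ge\beta_0$, $j\ge0$ and $\varepsilon>0$, and set $\lambda_{-1}=\infty$. The following hold for large $n$.

1. If $\lambda_j-1/n<\lambda\le\lambda_{j-1}-\varepsilon$, then $t_{\rm rel},t_{\rm mix}\le n^{C\beta}$.
2. If $|\lambda-\lambda_j|\le 1/n$, then $t_{\rm rel}\ge c(\beta,j)\,n/(\log n)^6$.
3. If $\lambda=\lambda_j-a/n$ with $a\ge100\beta$ fixed, then $t_{\rm rel}=e^{\Theta(n)}$.

So $t_{\rm rel}=n^{\Theta(1)}$ at $\lambda_j$, and the change from polynomial to exponential behaviour occurs at distance of order $1/n$ below $\lambda_j$. We do not identify the conjectured constant $c_\star$ or obtain the conjectured order $n^2$.

### Method

We take an increasing eigenfunction $f$ for the gap. Because the zero boundary condition is minimal, $f$ has small Dirichlet form under many other Gibbs measures (Lemma 8). If $\gamma$ were too small, we could pass through these measures from the top configuration to the bottom one while barely changing the mean of $f$, which is a contradiction.

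The main step translates a level line across $\Lambda$ by sliding a single kink along it (Section 6). The logarithmic losses in (1.1) are avoided by a nucleation estimate that treats all layers at once (Lemma 6) and a cut-width bound whose exponent does not depend on the heights (Lemma 7).

The use of monotonicity to discard events of polynomially small probability, together with strips of logarithmic width, also appears in [GG]. We do not use their multiscale argument or Ornstein–Zernike theory.

## 2. Equilibrium estimates

From now on $C$ denotes absolute constants, independent of $\beta$, that may change from line to line. We take $\beta$ large and then $n$ large. We write $Pf$ for expectation, and $\|P-Q\|_A$ for the total variation distance between the marginals on $A$. Distances are in $\ell^\infty$, the ball of radius $r$ about $x$ is $B(x,r)$, and $B(r)=B(0,r)$.

### Geometry

An *edge* is a nearest-neighbour edge, and $\partial V$ is the set of edges leaving $V$. The words *adjacent, path, connected* and *cluster* refer to the triangular lattice obtained by adding the diagonals $\{x,x+(1,1)\}$. Let $\partial_iV$ be the set of sites of $V$ adjacent to $V^c$, and let $\partial_oV=\partial_i(V^c)$.

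A finite set is *hole-free* if its complement is connected. A *droplet* is a nonempty connected hole-free set. The boundary of any set is a disjoint union of simple curves in the dual hexagonal lattice, and droplets are the interiors of simple closed curves. We use the following elementary facts.

* $|\partial_iV|,|\partial_oV|\le2|\partial V|$. If $V$ lies in an $s\times s$ square of sites, then $|V|\le s|\partial V|/4$.
* A droplet with $|\partial V|=m$ satisfies $m\ge4$, $m\ge2(\operatorname{diam}V+1)$ and $|V|\le m^2$. At most $C^m$ such droplets contain a given site.
* The *fill* of a finite cluster $K$ of a set $A$ is the complement of the infinite component of $K^c$. It is a droplet $V$ with $\partial_iV\subset K$ and $\partial_oV\cap A=\emptyset$. It lies in every hole-free set containing $K$.
* The fills of two clusters of $A$ are either nested, or disjoint and non-adjacent. A finite union of such fills is hole-free.

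### Systems

A *system* on a finite set $U$ is an SOS Gibbs measure with a boundary condition, site-dependent fields in $[0,1]$, and floors and ceilings $0\le a_x\le\varphi_x\le b_x\le\infty$.

By Holley's inequality, a system increases stochastically with its boundary condition, floors and ceilings, and decreases with its fields. Adding $1$ to the boundary condition, floors and ceilings adds $1$ to the configuration.

Given floors and fields, let $\mu_V^h$ and $Z_V^h$ be the measure and partition function on $V$ with constant boundary condition $h\in\mathbb Z$ and no ceiling. Unless stated otherwise, the floor is $0$ and the field is constant. Put
$$\rho_h(V)=Z_V^{h+1}/Z_V^h .$$

The only model-specific result we quote is the following, from [GL, Proposition 4.6 and Corollary 4.10].

**Theorem A.** For large $\beta$, we have $e^{-4\beta j-5\beta}\le\lambda_j\le e^{-4\beta j-2\beta}$. At $\lambda=\lambda_j$, every finite $V$ satisfies $|\log\rho_j(V)|\le|\partial V|$.

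The corollary in [GL] is stated for connected sets, with the smaller constant $e^{-\beta/3}$. We apply it with free boundary signs at heights $j$ and $j+1$, and multiply over components.

**Lemma 4.** The ratio $\rho_h(V)$ is increasing in the floors, decreasing in the fields, and decreasing in $h$. It is unchanged if $h$ and all floors are raised by $1$. For floor $0$ and constant field,
$$\mu_V^{h+1}(\varphi\ge1\text{ on }V)=e^{-\lambda|V|}/\rho_h(V), \tag{2.1}$$
$$-\partial_\lambda\log\rho_h(V)=\sum_{x\in V}\big(\mu_V^{h+1}\varphi_x-\mu_V^h\varphi_x\big)\in[0,|V|]. \tag{2.2}$$
If $V$ lies in an $s\times s$ square, then
$$|\log\rho_j(V)|\le\big(1+s|\lambda-\lambda_j|/4\big)|\partial V|. \tag{2.3}$$

*Proof.* Raising floors or lowering fields multiplies $Z_V^h$ by the $\mu_V^h$-expectation of an increasing function. This expectation increases with $h$, which gives the first two monotonicities. Shifting configurations gives the invariance and (2.1). Invariance and monotonicity in the floors give monotonicity in $h$.

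Each term in (2.2) lies in $[0,1]$, because $\mu_V^{h+1}$ lies stochastically between $\mu_V^h$ and its shift by $1$. Integrating (2.2) and using Theorem A gives (2.3). ∎

### Pure systems

Given floors and fields on $U$, call a height $h\ge\max a_x$ *stable in $U$* if
$$Z_V^{h\pm1}\le e^{\beta|\partial V|/4}Z_V^h\quad\text{for all }V\subset U.$$
By Lemma 4, the same bound then holds for $Z_V^{h\pm(t+1)}/Z_V^{h\pm t}$ for all $t\ge0$. Lemma 4 also gives:

> (★) If $U$ lies in an $s\times s$ square and $s|\lambda-\lambda_j|\le\beta/2$, then $j$ and $j+1$ are both stable in $U$.

A *pure system of height $h$* is a measure $\mu_U^h$, with $U$ hole-free and $h$ stable in $U$, conditioned on any set of constraints $\varphi_x\ge h$ or $\varphi_x\le h$ at sites $x\in\partial_iU$. Sites outside $U$ are regarded as having $h$ as their only allowed value.

Define the events
$$A_h^+(V)=\{\varphi>h\text{ on }\partial_iV,\ \varphi\le h\text{ on }\partial_oV\},\qquad A_h^-(V)=\{\varphi<h\text{ on }\partial_iV,\ \varphi\ge h\text{ on }\partial_oV\}.$$

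**Lemma 5.** Let $P,P'$ be pure systems of height $h$.

(a) $P(|\varphi_x-h|\ge t)\le e^{-\beta t}$ for $t=1,2,\dots$

(b) Let $D$ be the set of sites where the allowed values or the fields of $P$ and $P'$ differ. Then $\|P-P'\|_A\le|A|e^{-\operatorname{dist}(A,D)}$.

*Proof.* Give a droplet $V$ a boundary condition $\xi\le h$, and put $\sigma=\exp(-\beta\sum_{xy\in\partial V,\,y\notin V}(h-\xi_y))$. A configuration that exceeds $h$ on $\partial_iV$ has $\sigma e^{-\beta|\partial V|}$ times the weight it has with boundary condition $h+1$. Every configuration has at least $\sigma$ times the weight it has with boundary condition $h$. The mirror statements hold for $\xi\ge h$.

Hence, in the absence of constraints and ceilings in $V$, every event $F$ depending on $\varphi_V$ satisfies
$$\Pr\big(A_h^\pm(V)\cap F\mid\varphi_{V^c}\big)\le e^{-\beta|\partial V|}\,\frac{Z_V^{h\pm1}}{Z_V^h}\,\mu_V^{h\pm1}(F). \tag{2.4}$$

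Let $\epsilon=\sum_{V\ni0}e^{-\beta|\partial V|/2}\le e^{-\beta}/2$, where the sum is over droplets. For hole-free $W\subset U$ and $s,t\ge0$,
$$\mu_W^{h+s}(\varphi_x\ge h+s+t)\le\epsilon^t,\qquad\mu_W^{h-s}(\varphi_x\le h-s-t)\le\epsilon^t. \tag{2.5}$$
To prove the first bound, sum (2.4) over the possible fills of the cluster of $\{\varphi>h+s\}$ containing $x$, and use induction on $t$. The second is symmetric.

Now let $V\subset U$ be a droplet. Sample $\varphi$ from $\mu_V^h$ and reset it to $h$ on $\partial_iV$. The Gibbs variational principle, applied to the resulting law, gives
$$\log\mu_V^h(\varphi=h\text{ on }\partial_iV)\ge-\sum_{x\in\partial_iV}\Big[\operatorname{Ent}(\varphi_x)+(4\beta+1)\,\mu_V^h|\varphi_x-h|\Big]\ge-2|\partial V|.$$
Here Ent is Shannon entropy, and each bracket is at most $1$ by (2.5).

The constrained sites of $P$ that lie in $V$ belong to $\partial_iV$. We may therefore repeat the derivation of (2.4), keeping in the denominator only the configurations equal to $h$ on $\partial_iV$. This gives
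$$P\big(A_h^\pm(V)\cap F\mid\varphi_{V^c}\big)\le e^{-\beta|\partial V|/2}\mu_V^{h\pm1}(F). \tag{2.6}$$
Together with (2.5), this proves (a).

For (b) we use van den Berg's exchange argument [vdB]. Sample $\varphi\sim P$ and $\varphi'\sim P'$ independently. Let $K$ be the union of the clusters of $\{\varphi\ne\varphi'\}$ that meet $A$. On the event $K\cap D=\emptyset$, exchanging the configurations on $K$ is a measure-preserving involution that exchanges $\varphi_A$ and $\varphi'_A$. So it suffices to bound the probability of a disagreement path from a given $x\in A$ to $D$.

Such a path is covered by maximal fills of clusters of four types: $\{\varphi>h\}$, $\{\varphi<h\}$, $\{\varphi'>h\}$ and $\{\varphi'<h\}$. From these we extract a chain $V_1\ni x,V_2,\dots,V_p$ of distinct typed droplets, each meeting or adjacent to the next, with $N=\sum|\partial V_i|\ge\operatorname{dist}(A,D)$. There are at most $C^N$ such chains.

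One type carries at least $N/4$ of the perimeter, and droplets of that type are disjoint and non-adjacent. By (2.6), a given chain has probability at most $e^{-\beta N/8}$. Summing over $N$ proves (b). ∎

## 3. Nucleation from the zero boundary condition

**Lemma 6.** Let $\lambda=\lambda_j-\delta\ge0$ with $\delta>0$, and let $r=\lceil6\beta/\delta\rceil$.

(a) With $\mu^0_{B(4r)}$-probability at least $1-e^{-r}$, the box $B(r)$ lies in the fill of a cluster of $\{\varphi>j\}$.

(b) If $w\ge100r$, the $\mu^0_{B(w)}$-probability that a path in $\{\varphi\le j\}$ joins $B(w/4)$ to $B(w)^c$ is at most $w^2e^{-w/C}$.

*Proof.* (a) Put $B=B(4r)$ and $q=\lfloor\beta/(2\delta)\rfloor$. Let $W$ be a hole-free subset of a $q\times q$ square. By (★), both $\mu_W^j$ and $\mu_W^{j+1}$ are pure for every field in $[\lambda,\lambda_j]$. By Lemma 5(a), each term in (2.2) is then at least $1/2$. So at field $\lambda$,
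$$\log\rho_j(W)\ge\delta|W|/2-|\partial W|. \tag{3.1}$$

Let $G$ be the grid of sites of $B$ having a coordinate divisible by $q$. Then $|G|\le Cr$. Let $V(\varphi)$ be the union of the fills of the clusters of $\{\varphi>j\}$ that meet $G$. Fix a possible value $V$, and put
$$E=B\setminus V,\qquad E'=E\setminus(G\cup\partial_oV).$$
Both $|E\setminus E'|$ and $|\partial E'|$ are at most $C(r+|\partial V|)$. Every component of $V$ meets $G$, so the part of $E'$ in each cell of the grid is hole-free. Summing (3.1) over the cells shows that it holds for $W=E'$.

*The probability of $V$.* If $V(\varphi)=V$, raise $\varphi$ by $1$ everywhere off $V$, including the boundary condition. This injection changes the energy by $-\beta|\partial V|+\lambda|E|$. Its image is at least $1$ on $E'$ and at most $j+1$ on $\partial_oE'$. Also $Z_B^1\le e^{\beta|\partial B|}Z_B^0$. By the Markov property, monotonicity, (2.1) and (3.1),
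$$\begin{aligned}\mu_B^0(V(\varphi)=V)&\le e^{\beta|\partial B|-\beta|\partial V|+\lambda|E|}\,\mu_{E'}^{j+1}(\varphi\ge1\text{ on }E')\\&\le\exp\Big(-\beta(|\partial V|-|\partial B|)-\tfrac\delta2|E|+C(r+|\partial V|)\Big).\end{aligned} \tag{3.2}$$

*An isoperimetric bound.* We claim that if $B(r)\not\subset V$, then
$$|\partial V|-|\partial B|\ge2r-3|E|/r. \tag{3.3}$$
Since $V^c$ is connected, a path in $E\cap B(2r)$ joins $B(r)$ to $\partial_iB(2r)$. It meets at least $r$ rows or at least $r$ columns, say rows.

Call a row or column of $B$ *thin* if it contains fewer than $2r$ sites of $E$. At most $|E|/(2r)$ rows, and at most as many columns, are not thin. Each thin row or column contains at least two edges of $\partial V$. A thin row that meets the path contains at least four, since it has sites of $V$ on both sides of a site of the path. Adding these contributions gives (3.3).

*Summation.* Each component of $V$ is a droplet containing a site of $G$. Hence $\sum_Ve^{-C_1|\partial V|}\le2^{|G|}$ for an absolute constant $C_1$. Since $|\partial B|\le Cr$, the exponent in (3.2) is at most
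$$-(\beta-C)(|\partial V|-|\partial B|)-\tfrac\delta2|E|+Cr-C_1|\partial V|.$$
By (3.3) and $3\beta/r\le\delta/2$, this is at most $-2\beta r+Cr-C_1|\partial V|$. Summing over $V\not\supset B(r)$ proves (a).

(b) Call $z\in r\mathbb Z^2$ *bad* if a path in $\{\varphi\le j\}\cap B(z,4r)$ joins $B(z,r)$ to $\partial_iB(z,4r)$. This event is decreasing. If $B(z,4r)\subset B(w)$, then by (a) its probability is at most $e^{-r}$, conditionally on any configuration outside $B(z,4r)$.

Follow a path as in (b) until it leaves $B(w/2)$. It yields a sequence of $m=\lceil w/(8r)\rceil$ distinct bad points, with consecutive points at distance $r$. At least $m/81$ of them are congruent modulo $9r$, and so have disjoint boxes. The probability is therefore at most $w^2\,8^me^{-rm/81}\le w^2e^{-w/C}$. ∎

## 4. Two inequalities for increasing functions

For a given system, set $\nabla_xf(\varphi)=f(\varphi)-f(\varphi-\mathbf 1_x)$ if $\varphi_x$ is above its floor, and $\nabla_xf(\varphi)=0$ otherwise.

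A set has *cut-width* at most $\omega$ if it can be ordered so that at most $\omega$ edges join any initial segment to the rest of the set. Any subset of a rectangle with a side of $s$ sites has cut-width at most $s+1$.

**Lemma 7.** Let $P$ be any system on a set $S$ of cut-width at most $\omega$. For every increasing $f$ with values in $[0,1]$ and every integer $M\ge1$,
$$P|f-Pf|\le2|S|\,P(\max_S\varphi>M)+2M|S|\,e^{2\beta\omega}\sum_{x\in S}P(\nabla_xf).$$

*Proof.* We use a martingale decomposition, as in [LY]. Label the sites $1,\dots,N$ in an order attaining the cut-width, and let $f_i=P(f\mid\varphi_{\le i})$. Fix $i$, and let $Q$ be $P$ conditioned on $\varphi_{<i}$. Put $p(t)=Q(\varphi_i=t)$ and $Q_t=Q(\cdot\mid\varphi_i=t)$.

For allowed values $t$ and $t+1$, generate $\varphi\sim Q_t$ and $\psi\sim Q_{t+1}$ site by site, using the quantile coupling at each step. By induction,
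$$\varphi\le\psi\le\varphi+1 .$$
Indeed, if this holds at the earlier sites, monotonicity and shift invariance place the conditional law of $\psi_j$ between those of $\varphi_j$ and $\varphi_j+1$.

Let $\eta^j=(\psi_{\le j},\varphi_{>j})$, so that $\eta^{i-1}=\varphi$ and $\eta^N=\psi$. Fix $j\ge i$. Given $(\varphi_{\le j},\psi_{\le j})$, the law of $\varphi_{>j}$ is $P(\cdot\mid\varphi_{\le j})$. This is at most $e^{2\beta\omega}P(\cdot\mid\psi_{\le j})$, since the two Hamiltonians differ by at most $\beta\omega$. So the law of $\eta^j$ is at most $e^{2\beta\omega}Q_{t+1}$. Since $f(\eta^j)-f(\eta^{j-1})\le\nabla_jf(\eta^j)$, we obtain
$$0\le Q_{t+1}f-Q_tf\le e^{2\beta\omega}\sum_jQ_{t+1}(\nabla_jf). \tag{4.1}$$

Next, $p(t+1)/p(t)=Q_t\big(e^{H(\varphi)-H(\varphi+\mathbf 1_i)}\big)$. The integrand is a fixed increasing function of the differences $\varphi_y-t$ at the neighbours $y$ of $i$. The coupling gives $\psi-(t+1)\le\varphi-t$, so the ratio decreases in $t$. Thus $p$ is log-concave, a known property of convex gradient models [S]. In particular $p$ is unimodal.

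For $t<M$, it follows that one of $Q(\varphi_i\le t)$ and $Q(t<\varphi_i\le M)$ is at most $Mp(t+1)$. Comparing two independent copies of $\varphi_i$ and using (4.1),
$$\begin{aligned}Q|f_i-f_{i-1}|&\le2Q(\varphi_i>M)+2\sum_{t<M}Q(\varphi_i\le t)\,Q(t<\varphi_i\le M)\,(Q_{t+1}f-Q_tf)\\&\le2Q(\varphi_i>M)+2Me^{2\beta\omega}\sum_jQ(\nabla_jf).\end{aligned}$$
Average over $\varphi_{<i}$ and sum over $i$. ∎

Let $\mathcal L$ be the generator of the dynamics for $\mu$. The rate of an upward move increases with the neighbouring heights and decreases with the field. The opposite holds for downward moves. Hence $e^{t\mathcal L}$ preserves increasing functions.

As in [N], there is an increasing eigenfunction with eigenvalue $-\gamma$. Indeed, increasing functions span all functions, so some increasing $u$ has a nonzero projection on that eigenspace. This projection equals $\lim_{t\to\infty}e^{\gamma t}(e^{t\mathcal L}u-\mu u)$, which is increasing.

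After an affine rescaling we obtain an increasing function $f$ with
$$f(\varphi\equiv0)=0,\qquad f(\varphi\equiv n)=1,\qquad|\mathcal Lf|\le\gamma .$$
We fix this $f$ until the end of Section 6. Extend it to all nonnegative configurations by $f(\varphi)=f(\bar\varphi)$, where $\bar\varphi=\min(\varphi,n)\mathbf 1_\Lambda$.

An *upper system* is a system whose domain contains $\Lambda$, whose boundary condition is nonnegative, and which on $\Lambda$ has ceilings at least $n$ and fields at most $\lambda$. A *lower system* is $\mu$ conditioned to vanish on a subset of $\Lambda$.

**Lemma 8.** If $P$ is an upper or lower system, then $P(\nabla_xf)\le e^{2\beta}\sqrt\gamma$ for every $x$.

*Proof.* Let $\mathcal L'$ be the Metropolis generator of $P$. Allowed downward moves have rate at least $e^{-4\beta}$, so
$$e^{-4\beta}\sum_xP\big((\nabla_xf)^2\big)\le-P(f\,\mathcal L'f)=P\big((1-f)\,\mathcal L'f\big). \tag{4.2}$$

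For a lower system, $\mathcal L'$ is obtained from $\mathcal L$ by suppressing some upward moves. Hence $\mathcal L'f\le\mathcal Lf\le\gamma$.

For an upper system we claim that $\mathcal L'f(\varphi)\ge\mathcal Lf(\bar\varphi)\ge-\gamma$. Moves outside $\Lambda$ do not change $f$. For $x\in\Lambda$ we compare the two generators term by term.

* *Upward move.* If $\varphi_x\ge n$, both terms vanish. Otherwise the increments of $f$ are equal and nonnegative, and the rate in $\mathcal L'$ is at least the rate in $\mathcal L$.
* *Downward move.* If $\varphi_x>n$, the term of $\mathcal L'$ vanishes and that of $\mathcal L$ is nonpositive. Otherwise the rate in $\mathcal L'$ is at most the rate in $\mathcal L$, and they multiply the same nonpositive increment.

This proves the claim. For both kinds of system, (4.2) is at most $\gamma$ because $0\le f\le1$. Cauchy–Schwarz finishes the proof. ∎

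## 5. The upper bound

Let $k$ be the least index with $\lambda_k<\lambda+1/n$. Set
$$\delta=\Delta(1/n),\qquad\lambda_*=\min(\lambda,\lambda_k),\qquad\ell=\lceil40\log n\rceil,\qquad w=\lceil K(\log n+\beta/\delta)\rceil,$$
where $K$ is a large absolute constant. Thus $\delta=\lambda_{k-1}-\lambda$ if $k\ge1$, and $\delta=\infty$ if $k=0$. Also $|\lambda_*-\lambda_k|<1/n$. Theorem A gives $e^{4\beta k}\le e^{2\beta}n$, and in particular $k\le\log n$.

In any subset of an $11n\times11n$ square, the following hold.

* **(S1)** With floor $0$ and field $\lambda_*$, heights $k$ and $k+1$ are stable. This is (★).
* **(S2)** With floors in $\{0,1\}$ and field $\lambda_*$, height $k+1$ is stable. Indeed, by Lemma 4, the zero-floor value of $\rho_k$ is an upper bound for $\rho_{k+1}$ and a lower bound for $\rho_k$.
* **(S3)** With floor $0$ and fields in $[\lambda_*,\lambda]$, height $k$ is stable. Here $\rho_k$ is bounded above by its value at $\lambda_*$, and $\rho_{k-1}$ is bounded below by its value at $\lambda_{k-1}$. For $k=0$, use $Z_V^{-1}\le Z_V^0$ instead.

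We will show that $\gamma>e^{-100\beta w}$, which gives the upper bound on $t_{\rm rel}$ in Theorem 1. **In Sections 5 and 6 we assume, for a contradiction, that $\gamma\le e^{-100\beta w}$.**

Call $S$ *narrow* if $|S|\le30n^2$ and its cut-width is at most $20w$. Write $P_Sf=P(f\mid\varphi_{S^c})$. Apply Lemma 7 with $M=3n$, conditionally on $\varphi_{S^c}$, then average and use Lemma 8. For every upper or lower system $P$ and every narrow subset $S$ of its domain, this gives
$$P|f-P_Sf|\le60n^2P(\max\varphi>3n)+n^{-30}. \tag{5.1}$$
For the systems used in this section, $P(\max\varphi>3n)\le e^{-n}$, either by Lemma 5(a) or because they have ceiling $n$.

The function $P_Sf$ takes values in $[0,1]$ and depends only on $\varphi_{S^c}$. So any probability measures $Q,Q'\ll P$ satisfy
$$|Qf-Q'f|\le Q|f-P_Sf|+Q'|f-P_Sf|+\|Q-Q'\|_{S^c}. \tag{5.2}$$
In particular, for these systems $P$,
$$Q\le n^2P\ \text{ and }\ \|P-Q\|_{S^c}\le n^{-20}\text{ for some narrow }S\quad\Longrightarrow\quad|Pf-Qf|\le2n^{-20}. \tag{5.3}$$

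Let $\Lambda^+=B(n/2+\ell)$. For $0\le s\le n$, let $\pi_s$ and $\pi'_s$ be the laws of $s+\varphi$ under $\mu_{\Lambda^+}^k$ and $\mu_{\Lambda^+}^{k+1}$ respectively, at field $\lambda_*$. Both have floor $s$. In particular $\pi_nf=1$.

**Proposition 9.** For $0\le s<n$, we have $|\pi'_sf-\pi_sf|\le n^{-20}$.

This is proved in Section 6. We now complete the upper bound in three steps.

**Step 1: moving the floor.** The systems $\pi'_s$ and $\pi_{s+1}$ have the same boundary condition $s+k+1$. Their floors are $s$ and $s+1$. Raise the floor one site at a time. Every intermediate system is upper, and is pure by (S2).

If $Q$ is obtained from $P$ by raising the floor at $x$, then $Q=P(\cdot\mid\varphi_x\ge s+1)\le2P$ by Lemma 5(a). With $S=\Lambda^+\cap B(x,\ell)$, Lemma 5(b) gives $\|P-Q\|_{S^c}\le|\Lambda^+|e^{-\ell}$. Applying (5.3) at each site,
$$|\pi_{s+1}f-\pi'_sf|\le n^{-17}. \tag{5.4}$$

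**Step 2: restoring the field.** Let $\pi$ be $\mu_{\Lambda^+}^k$ at field $\lambda$. Starting from $\pi_0$, raise the field from $\lambda_*$ to $\lambda$ one site at a time. The intermediate systems are upper, and are pure by (S3).

Consecutive systems satisfy $Q\le2e^kP$, because $P(\varphi_x\le k)\ge1/2$. As in Step 1, we get $|\pi_0f-\pi f|\le n^{-17}$.

**Step 3: pinning to zero.** We first show that
$$\|\pi-\mu^0_{B(y,w)}\|_{\{y\}}\le2n^{-40}\qquad\text{whenever }B(y,w)\subset\Lambda. \tag{5.5}$$
For $k=0$ this follows from Lemma 5(b).

For $k\ge1$, sample $\varphi\sim\mu^0_{B(y,w)}$ and let $W$ be the complement of the infinite cluster of $\{\varphi<k\}$. By Lemma 6(b) with $j=k-1$, we have $W\supset B(y,w/4)$ except with probability $n^{-40}$. Given $W$, the law of $\varphi_W$ is $\mu_W^k$ conditioned on $\varphi\ge k$ on $\partial_iW$. This is a pure system, so Lemma 5(b) gives (5.5).

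Now list $\Lambda^+$ as $x_1,x_2,\dots$, taking first $\Lambda^+\setminus\Lambda$ and then $\Lambda$ column by column. Let
$$P_i=\pi\big(\,\cdot\mid\max\varphi\le n,\ \varphi_{x_1}=\dots=\varphi_{x_i}=0\big).$$
Each $P_i$ is an upper or lower system. The sequence decreases stochastically, $P_0$ is within $e^{-n}$ of $\pi$ in total variation, and $f=0$ under the last $P_i$. We check the hypotheses of (5.3) for $P=P_{i-1}$ and $Q=P_i$.

We have $P_{i-1}(\varphi_{x_i}\le k)\ge1/2$. Resetting a height of at most $k$ to zero costs energy at most $4\beta k$. Therefore
$$P_{i-1}(\varphi_{x_i}=0)\ge\frac{e^{-4\beta k}}{2(k+1)}\ge n^{-2},$$
which gives $P_i\le n^2P_{i-1}$.

Let $A=\{y:B(y,w)\subset\Lambda\setminus\{x_1,\dots,x_i\}\}$ and $S=\{x_i,x_{i+1},\dots\}\setminus A$. The set $S$ lies in a rectangular frame of thickness $2w$. Such a frame is either a rectangle with a side at most $4w$, or consists of four rectangles of width $2w$ joined by $8w$ edges. Ordering the pieces one after another shows that $S$ is narrow.

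Off $S\cup A$, both measures are pinned to zero. A monotone coupling and (5.5) give
$$\|P_{i-1}-P_i\|_{S^c}\le\sum_{y\in A}\Big(P_0\varphi_y-\mu^0_{B(y,w)}(\varphi_y\mid\max\varphi\le n)\Big)\le n|A|\,(2n^{-40}+2e^{-n}).$$
So (5.3) applies for every $i$. Together with Step 2, this yields $\pi_0f\le n^{-16}$.

**Conclusion.** By (5.4) and Proposition 9,
$$1=\pi_nf\le\pi_0f+n(n^{-17}+n^{-20})<1,$$
a contradiction. This proves the upper bound on $t_{\rm rel}$. The bound on $t_{\rm mix}$ follows from the standard inequality [LP]
$$t_{\rm mix}\le t_{\rm rel}\log\big(4/\min_\varphi\mu(\varphi)\big)\le C\beta n^3\,t_{\rm rel}.$$

## 6. Moving an interface: proof of Proposition 9

In this section the floor is $0$ and the field is $\lambda_*$. Sites are written $x=(x_1,x_2)$.

### 6.1 Interfaces

Let $R=([-n,n]\times[-5n,5n])\cap\mathbb Z^2$. For an integer $b$ with $|b|\le n+1$, let
$$O_b=\{x\notin R:\ x_1\le n,\ x_2>0\}\cup\{x:\ x_1>n,\ x_2>b\}.$$
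Let $P^b$ be the system on $R$ with boundary condition $k+\mathbf 1_{O_b}$ and no ceiling. Let $\nu$ be the mixture of the $P^b$, with weights proportional to their partition functions.

An *interface* is a set $\Gamma\subset\mathbb Z^2$ such that $\Gamma$ and $\Gamma^c$ are connected and $\Gamma\setminus R=O_b$ for one of these $b$. Each configuration has a unique interface with $\varphi>k$ on $\partial_i\Gamma$ and $\varphi\le k$ on $\partial_o\Gamma$. It is the upper side of the unique infinite curve separating $\{\varphi>k\}$ from $\{\varphi\le k\}$.

On an edge $xy\in\partial\Gamma$ with $x\in\Gamma$,
$$|\varphi_x-\varphi_y|=(\varphi_x-k-1)+1+(k-\varphi_y). \tag{6.1}$$
The sets $R\cap\Gamma$ and $R\setminus\Gamma$ are hole-free. By (6.1) and (S1), given $\Gamma$ they carry independent pure systems of heights $k+1$ and $k$.

For $i\in\mathbb Z$, define
$$m_i=\#\{\text{vertical edges of }\partial\Gamma\text{ in column }i\}-1+\#\{\text{edges of }\partial\Gamma\text{ between columns }i,i+1\}.$$
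Then $m_i\ge0$, and $m_i=0$ for $i\notin[-n-1,n]$. If $m_i=0$, then columns $i$ and $i+1$ of $\Gamma$ are the same half-line $\{x_2>y_i\}$. Put $m(J)=\sum_{i\in J}m_i$, and define the *excess* $\operatorname{ex}(\Gamma)=m(\mathbb Z)$.

Suppose $\Gamma$ differs from the flat interface $\{x_2>0\}$ in row $t\ge1$. Since $\Gamma^c$ is connected, each of the rows $1,\dots,t$ then contains a horizontal edge of $\partial\Gamma$. The same argument applies below the axis. Hence $\Gamma$ agrees with the flat interface wherever $|x_2|>\operatorname{ex}(\Gamma)$.

### 6.2 The weight of an interface

Order the sites by columns from left to right, and from bottom to top within each column. The partition function of a pure system $P$ of height $h$ on $U$ equals $e^{-\lambda_*h|U|}/P(\varphi\equiv h)$. Its logarithm is therefore $\sum_{x\in U}z_x$, where
$$z_x=-\lambda_*h-\log P(\varphi_x=h\mid\varphi_y=h\text{ for all }y<x).$$
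The conditioned measure is again pure, so the probability here is at least $1/2$. Lemma 5(b) then gives the following locality property.

> (L) If two such pure systems of the same height look the same within distance $t$ of sites $x$ and $x'$, then the corresponding values $z_x$ and $z_{x'}$ differ by at most $Ce^{-t}$.

For $x\in R$, let $z_x(\Gamma)$ be this quantity for the side of $\Gamma$ containing $x$. Let $z_x^+$ and $z_x^-$ be its values for $\mu_R^{k+1}$ and $\mu_R^k$. Define
$$\theta_x=z_x^+-z_x^-,\qquad\psi_x(\Gamma)=z_x(\Gamma)-z_x^--\theta_x\mathbf 1_\Gamma(x),\qquad\Psi(\Gamma)=\sum_{x\in R}\psi_x(\Gamma),$$
and set $\psi_x=0$ off $R$. By (L),
$$|\psi_x(\Gamma)|\le Ce^{-\operatorname{dist}(x,\partial\Gamma)},\qquad|\theta_x-\theta_{(x_1,0)}|\le Ce^{-(5n-|x_2|)}. \tag{6.2}$$

The sum of $\theta_x$ over $R_i=R\cap\{x_1\ge i\}$ is exactly $\log\rho_k(R_i)$. By (2.3), this is at most $Cn$ in absolute value. Dividing by the number of rows and using (6.2), we find that
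$$\Theta_i:=\sum_{j=i}^n\theta_{(j,0)}\quad\text{satisfies}\quad|\Theta_i|\le C\qquad(-n\le i\le n+1).$$

Summation by parts along each row gives
$$T(\Gamma):=\sum_{x\in R}\theta_{(x_1,0)}\big(\mathbf 1_\Gamma(x)-\mathbf 1_{x_2>0}\big)=\sum_t\sum_{i=-n}^{n+1}\Theta_i\big(\mathbf 1_\Gamma(i,t)-\mathbf 1_\Gamma(i-1,t)\big).$$
Thus each horizontal edge of $\partial\Gamma$ contributes a bounded amount to $T$, and this amount does not change when the edge is moved vertically.

Combining these definitions with (6.1), we obtain
$$\log\nu(\Gamma)=\text{const}-\beta\operatorname{ex}(\Gamma)+T(\Gamma)+\Psi(\Gamma)+\operatorname{err}(\Gamma), \tag{6.3}$$
where $\operatorname{err}(\Gamma)=\sum_{x\in R}(\theta_x-\theta_{(x_1,0)})(\mathbf 1_\Gamma(x)-\mathbf 1_{x_2>0})$. By (6.2), we always have $|\operatorname{err}|\le Cn$, and $|\operatorname{err}|\le1$ if $\operatorname{ex}(\Gamma)\le n+1$.

We also have $|T|+|\Psi|\le C(n+\operatorname{ex}(\Gamma))$, and at most $C^{n+t}$ interfaces have excess $t$. Comparison with the flat interface gives
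$$\nu(\operatorname{ex}>n)\le\sum_{t>n}e^{-(\beta-C)t}\le1/2. \tag{6.4}$$

### 6.3 Two operations on interfaces

Call $i\in\mathbb Z$ a *cut* if $m(J)<|J|$ for every finite integer interval $J\ni i$. In particular $m_i=0$ at a cut. All $i$ with $|i|$ large enough are cuts.

Let $I$ be a maximal run of non-cuts. It is covered by intervals $J\subset I$ with $m(J)\ge|J|$. A minimal subcover covers each point at most twice, so
$$|I|\le2m(I). \tag{6.5}$$

Suppose $\operatorname{ex}(\Gamma)\le n$. We define two operations.

* **Flattening.** Let $I=\{u+1,\dots,v-1\}$ be a maximal run of non-cuts. Keep the columns $\le u$. Replace columns $u,\dots,v$ by $\{x_2>y_u\}$. Translate the columns $>v$ vertically by $y_u-y_v$. Call the result $\Gamma^I$. Its excess is $\operatorname{ex}(\Gamma)-m(I)$, and $|y_u-y_v|\le m(I)\le n$.
* **Inserting a kink.** Let $u$ be a cut with $|u|\le3n/4$. Translate the columns $>u$ up by one. Call the result $\Gamma^u$. Its excess is $\operatorname{ex}(\Gamma)+1$, and its right endpoint is $b+1$.

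Both results are interfaces. Connectivity of the set and of its complement is preserved because we cut only along columns in which $\Gamma$ is a half-line.

**Lemma 10.** We have $\nu(\Gamma)\le e^{-(\beta-C)m(I)}\nu(\Gamma^I)$ and $\nu(\Gamma)\le e^{2\beta}\nu(\Gamma^u)$.

*Proof.* Write $\Gamma'$ for the new interface, and put $v=u$ for a kink. Let $L=1+v-u+m([u,v])$. By (6.3) and (6.5), it suffices to show that $T$ and $\Psi$ change by at most $CL$. For $T$ this is immediate, since only horizontal edges between columns $u$ and $v+1$ contribute to the change.

For $\Psi$, pair each site $x$ with a site $x'$. Take $x'=x$ if $x_1\le v$, and otherwise let $x'$ be the image of $x$ under the vertical translation. For a site or an edge, let $t(\cdot)$ denote its distance from the columns $[u,v]$.

If $|x_2|>3n$, then both $\psi_x(\Gamma)$ and $\psi_{x'}(\Gamma')$ are at most $Ce^{-n}$ in absolute value, by (6.2). If $|x_2|\le3n$, then (L) bounds their difference by $Ce^{-t(x)}+Ce^{-n}$. Taking a geometric mean with (6.2), we get in all cases
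$$|\psi_x(\Gamma)-\psi_{x'}(\Gamma')|\le Ce^{-n}+Ce^{-t(x)/2}\Big(e^{-\operatorname{dist}(x,\partial\Gamma)/2}+e^{-\operatorname{dist}(x',\partial\Gamma')/2}\Big).$$
Summing over the $O(n^2)$ pairs that meet $R$ gives
$$|\Psi(\Gamma)-\Psi(\Gamma')|\le1+C\sum_{g\in\partial\Gamma}e^{-t(g)/4}+C\sum_{g\in\partial\Gamma'}e^{-t(g)/4}.$$
Since $u$ and $v$ are cuts, $m([u-t,u])\le t$ and $m([v,v+t])\le t$ for all $t\ge0$. So each of $\partial\Gamma$ and $\partial\Gamma'$ has at most $C(L+t)$ edges $g$ with $t(g)\le t$. The two sums are therefore at most $CL$. ∎

Call $\Gamma$ *regular* if $\operatorname{ex}(\Gamma)\le n$ and every $\ell$ consecutive integers contain a cut.

If $\operatorname{ex}(\Gamma)\le n$ but $\Gamma$ is not regular, then by (6.5) it has a run $I$ with $t:=m(I)\ge\ell/2$. Given $t$ and $\Gamma^I$, there are at most $Cn$ choices for $u$ and $2t$ choices for $v$. The removed piece is a single curve of length $O(t)$ with a known starting point, so there are at most $C^t$ choices for it. By Lemma 10, these interfaces have total mass at most
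$$Cn\sum_{t\ge\ell/2}e^{-(\beta-C)t}\le1/4.$$
Together with (6.4), this gives
$$\nu(\Gamma\text{ is regular})\ge1/4. \tag{6.6}$$

### 6.4 Sliding the kink

Fix $s<n$. For integers $|y|\le2n$, put
$$f_y(\varphi)=f\big(s+\varphi(\,\cdot+(0,y))\big),\qquad F_y(\Gamma)=\nu(f_y\mid\Gamma).$$
The function $f_y$ depends only on the heights in $\Lambda+(0,y)$. Under each $P^b$, the law of $s+\varphi(\,\cdot+(0,y))$ is an upper system.

The strips $S_i=R\cap\{|x_1-i|\le3\ell\}$ are narrow. Define
$$D_y=\sum_{|i|\le n}\big|f_y-P^b_{S_i}f_y\big|,$$
a function of $\varphi$ and $b$. Lemma 5(a), applied given $\Gamma$, shows that $\nu(s+\max\varphi>3n)\le e^{-n}$. Averaging (5.1) over $b$ therefore gives
$$\nu(D_y)\le5n^{-29}. \tag{6.7}$$

Let $\Gamma$ be regular, and let $u_0<\dots<u_p$ be its cuts in $[-3n/4,3n/4]$. Consider two consecutive cuts $u<v$, so that $v-u\le\ell$. The interfaces $\Gamma^u$ and $\Gamma^v$ have the same right endpoint and differ only in columns $(u,v]$. Applying Lemma 5(b) to each side of the interface,
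$$\|\nu(\cdot\mid\Gamma^u)-\nu(\cdot\mid\Gamma^v)\|_{R\setminus S_u}\le2|R|e^{-\ell}\le n^{-35}.$$
Both measures are conditionings of $P^{b+1}$, so (5.2) gives
$$|F_y(\Gamma^u)-F_y(\Gamma^v)|\le\nu(D_y\mid\Gamma^u)+\nu(D_y\mid\Gamma^v)+n^{-35}. \tag{6.8}$$

Within distance $n/5$ of $\Lambda+(0,y)$, the interface $\Gamma^{u_p}$ coincides with $\Gamma$, and $\Gamma^{u_0}$ coincides with $\Gamma+(0,1)$. This neighbourhood is far from $R^c$. By Lemma 5(b), for $-2n<y\le2n$,
$$|F_y(\Gamma^{u_p})-F_y(\Gamma)|+|F_y(\Gamma^{u_0})-F_{y-1}(\Gamma)|\le n^{-35}. \tag{6.9}$$

Add (6.8) over consecutive cuts, use (6.9), and sum over regular $\Gamma$ with weights $\nu(\Gamma)$. For fixed $u$ the map $\Gamma\mapsto\Gamma^u$ is injective, and $\nu(\Gamma)\le e^{2\beta}\nu(\Gamma^u)$ by Lemma 10. With (6.7), we obtain
$$\sum_{\Gamma\text{ regular}}\nu(\Gamma)\,|F_y(\Gamma)-F_{y-1}(\Gamma)|\le n^{-30}+4ne^{2\beta}\nu(D_y)\le n^{-27}. \tag{6.10}$$

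Finally, for regular $\Gamma$, the box $\Lambda^++(0,2n)$ lies in $R\cap\Gamma$ and the box $\Lambda^+-(0,2n)$ lies in $R\setminus\Gamma$. Neither contains a constrained site. By Lemma 5(b),
$$|F_{2n}(\Gamma)-\pi'_sf|\le n^{-35},\qquad|F_{-2n}(\Gamma)-\pi_sf|\le n^{-35}.$$
Summing (6.10) over $y$ and using (6.6) gives
$$|\pi'_sf-\pi_sf|\le16n^{-26}+2n^{-35}\le n^{-20}.$$
This proves Proposition 9 and completes the upper bound in Theorem 1. ∎

## 7. Lower bounds

Let $\mathcal E$ be the Dirichlet form of $\mathcal L$. With $k$ as in Section 5, the measure $\mu_\Lambda^0$ is stochastically below $\mu_\Lambda^k$, which is pure by (S3). Hence
$$\mu=\mu_\Lambda^0(\cdot\mid\max\varphi\le n)\le2\mu_\Lambda^0.$$

### The lower bound in Theorem 1

The test function $\mathbf 1_{\{\varphi_0=0\}}$ gives $\gamma\le2$. This settles the case $\Delta(100\beta/n)=\infty$.

Otherwise write $\delta=\Delta(100\beta/n)=\lambda_j-\lambda$. Let $r=\lceil6\beta/\delta\rceil$ and $q=\lfloor\beta/(2\delta)\rfloor$. Then $B(4r)\subset\Lambda$. We use a bottleneck of the type introduced in [GL, §7]:
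$$\mathcal A=\{\text{every cluster of }\{\varphi>j\}\text{ has diameter less than }q\}.$$
This event is decreasing, so Lemma 6(a) gives $\mu(\mathcal A)\le2e^{-r}\le1/2$.

Suppose $\varphi\in\mathcal A$ and $\varphi+\mathbf 1_x\notin\mathcal A$. Then some cluster adjacent to $x$ has diameter in $[q/2-1,q)$. Its fill $V$ lies in a $q\times q$ square and has $|\partial V|\ge q$, and $A_j^+(V)$ occurs.

On the event $\{\varphi\le j\text{ on }\partial_oV\}$, the occurrence of $\mathcal A$ is determined by $\varphi_{V^c}$. Given $\varphi_{V^c}$, the ceiling only lowers the probability of $A_j^+(V)$. So (2.4) and (★) give
$$\mu(\mathcal A\cap A_j^+(V))\le e^{-3\beta|\partial V|/4}\mu(\mathcal A).$$
Summing over $x$ and $V$,
$$\gamma\le\frac{\mathcal E(\mathbf 1_{\mathcal A})}{\mu(\mathcal A)\mu(\mathcal A^c)}\le2|\Lambda|\sum_{m\ge q}C^me^{-3\beta m/4}\le n^2e^{-\beta q/2}\le n^2e^{-\beta^2/(5\delta)}.\qquad∎$$

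### Proof of Corollary 2

Here $\Delta(1/n)=\Delta(100\beta/n)=d^+$. Theorem 1 gives the second assertion and the upper bound in the first.

For the lower bound, we have $t_{\rm mix}\ge t_{\rm rel}\log2$ by [LP]. We also have $t_{\rm mix}\ge n/4$. Indeed, started from $\varphi\equiv n$, the height at the origin exceeds $n/2$ at time $n/4$ with high probability, whereas $\mu(\varphi_0\le\log n)\ge1-e^{-\beta}$. Thus
$$\log t_{\rm mix}\ge\max\Big\{\log\frac n4,\ \frac{\beta^2}{5d^+}-2\log n-1\Big\},$$
which is at least a constant times $\log n+1/d^+$. ∎

### Proof of Theorem 3

Parts 1 and 3 follow directly from Theorem 1. For part 2 we use a coarse-grained test function, in the spirit of Bodineau and Martinelli [BM].

By (★), heights $j$ and $j+1$ are stable in $\Lambda$. Place $p\asymp n^2/\ell^2$ disjoint $\ell\times\ell$ blocks in $\Lambda$. Let $X$ count the blocks in which more than half of the sites have $\varphi>j$. Call a block *balanced* if this fraction lies in $[1/3,2/3]$, and let $N$ count the balanced blocks.

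Changing the boundary height from $0$ to $j$ or $j+1$ changes probabilities by a factor $e^{O(n)}$. Using Lemma 5(a) and Markov's inequality, we find $\kappa=\kappa(\beta,j)\ge1$ such that
$$\mu\le e^{\kappa n}\mu_\Lambda^j,\qquad\mu(X\le p/4)\ge\tfrac12,\qquad\mu(X\ge3p/4)\ge e^{-\kappa n}. \tag{7.1}$$

We claim that
$$\mu_\Lambda^j(N\ge t)\le e^{-t}. \tag{7.2}$$
Call a droplet $V$ *present* if $A_j^+(V)$ or $A_{j+1}^-(V)$ occurs. The boundaries of the present droplets are the disjoint curves separating $\{\varphi>j\}$ from $\{\varphi\le j\}$.

In a family of droplets with disjoint boundary curves, take one that is minimal under inclusion. The presence of the others is determined by the heights outside it. Applying (2.4) repeatedly, a given family is present with probability at most $\prod_V2e^{-3\beta|\partial V|/4}$.

Fix $t$ blocks $Q_1,\dots,Q_t$ with union $W$, and put
$$a(V)=\ell^{-1}\sum_i\min\{|Q_i\cap V|,|Q_i\setminus V|\}.$$
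Then $a(V)\le|V\cap W|/\ell$. The edge-isoperimetric inequality in a square gives $a(V)\le|\partial V|$.

The indicator $\mathbf 1_{\varphi_x>j}$ is the parity of the number of present droplets containing $x$. So in each block it is constant outside the union of the smaller parts appearing in the definition of $a$. If all $t$ blocks are balanced, it follows that $\sum_{V\text{ present}}a(V)\ge t\ell/3$. On the other hand, expanding the product over droplets gives
$$\mu_\Lambda^j\Big(\prod_{V\text{ present}}e^{a(V)}\Big)\le\exp\Big(\sum_V\frac{|V\cap W|}{\ell}\,e^{|\partial V|}\cdot2e^{-3\beta|\partial V|/4}\Big)\le e^{t\ell/12}.$$
Thus all $t$ blocks are balanced with probability at most $e^{-t\ell/4}$. A union bound over at most $n^{2t}$ choices of blocks proves (7.2).

Now set $\tau=2\kappa n/p$ and $F=(e^{\tau(X-p/4)}-1)_+$. By (7.1), $\mu(F^2)\ge1$. Since $F=0$ with probability at least $1/2$, we have $\operatorname{Var}_\mu F\ge\mu(F^2)/2$.

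A downward move changes $F$ by at most $\tau(F+1)$, and only if it occurs in a balanced block. Also $F+1\le e^{2\kappa n}$. Splitting according to whether $N\le6\kappa n$, and using (7.1) and (7.2),
$$\mathcal E(F)\le\tau^2\ell^2\,\mu\big(N(F+1)^2\big)\le\tau^2\ell^2\Big(6\kappa n\,\mu\big((F+1)^2\big)+pe^{-\kappa n}\Big)\le C\kappa n\,\tau^2\ell^2\,\mu(F^2).$$
Since $\tau\le C\kappa\ell^2/n$, we conclude that $\gamma\le C\kappa^3\ell^6/n$. ∎
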